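\documentclass[12pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Dyn}{Dyn}
\DeclareMathOperator{\gen}{\mathbf{gen}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
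\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Maximal tori over rational function fields]{On maximal tori of reductive groups over rational function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a reductive group over an arbitrary field $k$, and let $n$ exceed the number of roots of $G$. We show that a reductive group over $k(x_1,\dots,x_n)$ with the same maximal tori as $G$ comes from $k$, and has the same maximal tori as $G$ over every extension of $k$. This proves the conjecture of Chernousov, Rapinchuk and Rapinchuk on killing the genus. In characteristic zero, we also show that every group of type $G_2$ over $k(x_1,\dots,x_5)$, whether or not it comes from $k$, is determined by its maximal tori.
\end{abstract}

\maketitle

\section{Introduction}

The work of Prasad and Rapinchuk on weakly commensurable arithmetic groups \cite{PR} raised the question of how far a semisimple group is determined by its maximal tori. Let $k$ be a field, with separable closure $k_s$ and absolute Galois group $\Gamma_k$. Two reductive $k$--groups \emph{have the same maximal tori} if each maximal $k$--torus of either group is $k$--isomorphic to a maximal $k$--torus of the other. For $G$ absolutely almost simple, the \emph{genus} $\gen_k(G)$ is the set of isomorphism classes of inner forms of $G$ which have the same maximal tori as $G$.

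Beli, Gille and Lee described the maximal tori of the groups of type $G_2$ \cite{BGL1}. They then constructed, over a very large field, non-isomorphic groups of that type with the same maximal tori \cite{BGL2}. Over finitely generated fields the genus is expected to be finite. Chernousov, Rapinchuk and Rapinchuk discovered that it can shrink when indeterminates are adjoined to the base field, and proposed the following statement \cite[Conjecture 1.7]{CRR2}.

\medskip

{\it Let $G$ be an absolutely almost simple group over a finitely generated field $k$, whose characteristic does not divide the order of the Weyl group. There is an integer $n$, depending only on the type of $G$, with the following property. Every element of the genus of $G$ over $k(x_1,\dots,x_n)$ comes from a $k$--group $H_0$ such that $H_{0,F}\in\gen_F(G_F)$ for all field extensions $F/k$.}

\medskip

The groups $H_0$ with this last property form the \emph{motivic genus} of $G$, a notion due to Merkurjev. The paper \cite{CRR2} treats the groups of inner type $A$ and of type $G_2$, by means of Severi--Brauer varieties and Pfister forms.

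We prove the conjecture in all types (Theorem \ref{theo_main}). Any $n$ larger than the number of roots of $G$ will do. The field $k$ and its characteristic are arbitrary, $G$ may be any reductive group, and the second group need not be a form of $G$. Moreover $G$ and $H_0$ have the same Tits index over every extension of $k$. It follows for instance that the spinor group of a quadratic form of odd dimension $2\ell+1$ over a field $k$ of characteristic $\neq 2$ is determined, among its forms, by its maximal tori over $k(x_1,\dots,x_{2\ell^2+1})$ (Corollary \ref{cor_examples}).

For type $G_2$ we go further and remove the assumption that one of the two groups comes from $k$. If $k$ is any field of characteristic zero, then two groups of type $G_2$ over $k(x_1,\dots,x_5)$ with the same maximal tori are isomorphic (Theorem \ref{theo_G2}). The genus in type $G_2$ was known to be trivial over $k(x)$ for $k$ a number field and finite over two-dimensional global fields \cite{CRR1}. It was also known to be trivial over $k(x_1,\dots,x_6)$ for groups defined over a finitely generated field $k$ \cite[Theorem 1.6]{CRR2}.

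We do not prove the finiteness of the genus over an arbitrary finitely generated field, even in type $G_2$; see Remark \ref{rem_open}. Nor do we compute the motivic genus outside the cases of Corollary \ref{cor_examples}.

\medskip

The paper is organized as follows. Section \ref{sec_val} studies maximal tori over discretely valued fields. We show that embeddings of tori specialize, and that good reduction is detected by maximal tori when the residue field is Hilbertian. The conjecture is proved in Section \ref{sec_kill}. Section \ref{sec_G2} is devoted to type $G_2$.

\medskip

Several of the ideas have earlier sources. Over a perfect field, the specialization of embeddings into a constant group is a case of Florence's theorem on homogeneous spaces over Laurent series fields \cite{Fl}. We give a proof by Bruhat--Tits theory which is valid for all residue fields. The use of tori with large Galois group to detect good reduction, followed by the theorem of Raghunathan and Ramanathan, is the method of \cite[Theorems 1.1 and 1.3]{CRR2}; an instance in type $G_2$ is \cite[\S 4.5]{BGL1}. Our variant needs no distinction between types or characteristics. Tikhonov \cite{Ti} determined the genus of division algebras and of groups of type $G_2$ over certain fields of infinite transcendence degree; Corollary \ref{cor_infinite} is a version for all reductive groups. For recent work on the finiteness problem, see \cite{Ra}.

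\section{Maximal tori and discrete valuations}\label{sec_val}

Reductive groups are connected. For a reductive group $G$ over a field $F$, we write $W(G)$ for its absolute Weyl group, $\Dyn(G)$ for the Galois set of vertices of its Dynkin diagram, and $N(G)$ for the number of its roots. The variety $\Tor(G)$ of maximal tori is smooth, geometrically integral and $F$--rational of dimension $N(G)$ \cite[XIV.6.1]{SGA3}. It carries a universal maximal torus.

\subsection{The root type of an embedding}\label{sub_type}

An \emph{embedding} $i:T\to G$ of a torus always means an isomorphism onto a maximal torus. It defines a root system $\Phi(i)$ in the character group $\widehat T$. For each base of $\Phi(i)$, it also defines a labelling of the simple roots by $\Dyn(G)$. We call these data the \emph{root type} of $i$. They are part of the oriented type of \cite[\S 2.2]{BGL1}.

The root type does not change when $i$ is composed with an inner automorphism. It makes sense over a base scheme and is locally constant for the \'etale topology. Suppose that $\cT$ is a torus and $\cG$ a reductive group scheme over a normal integral scheme $Z$. The Galois group of the function field maps onto $\pi_1(Z)$. Hence the root type of an embedding of the generic fibres extends uniquely to $Z$, and we may speak of its value at any point of $Z$.

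\subsection{Tori with large Galois group}

We use the standard properties of Hilbertian fields \cite[Chapters 12 and 13]{FJ}. A non-trivial purely transcendental extension of any field is Hilbertian, and so is a finite extension of a Hilbertian field. The next lemma is well known.

\begin{lemma}\label{lem_hilbert}
Let $G$ be a reductive group over a Hilbertian field $F$, and let $F_1/F$ be a finite separable extension. There is a maximal $F$--torus $T$ of $G$ such that the image of $\Gamma_{F_1}$ in $\Aut(\widehat T)$ contains the Weyl group $W(G,T)$.
\end{lemma}

\begin{proof}
We may enlarge $F_1$ so that $G_{F_1}$ has a split maximal torus $T_0$. Then $G_{F_1}/T_0\to\Tor(G)_{F_1}$ is a connected \'etale Galois cover with group $W(G)$. The variety $\Tor(G)$ is $F$--rational, and a separable Hilbert set over $F_1$ contains one over $F$. So there is $T\in\Tor(G)(F)$ above which the fibre of the cover is connected. The torus $T_{F_1}$ is the twist of $T_0$ by this $W(G)$--torsor.
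\end{proof}

\begin{lemma}\label{lem_weyl}
If two reductive groups $G$ and $H$ over a Hilbertian field have the same maximal tori, then $|W(G)|=|W(H)|$ and $N(G)=N(H)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_hilbert} to $G$ and to an extension $F_1$ which splits both groups, and embed the resulting torus $T$ in $H$. Since $H_{F_1}$ is split, $\Gamma_{F_1}$ acts on $\widehat T$ through $W(H,T)$. Thus $W(G,T)\subseteq W(H,T)$. By symmetry the two groups have the same order, so they are equal. The number of roots is twice the number of reflections in the Weyl group.
\end{proof}

\subsection{Unramified tori and the building}\label{sub_BT}

Let $K$ be a field, complete for a discrete valuation $v$. Let $O$ be its valuation ring, $\varpi$ a uniformizer, and $\kappa$ the residue field, which may be imperfect. We denote by $K^{\nr}$ the maximal unramified extension, by $O^{\nr}$ its valuation ring, and we put $\Gamma=\Gal(K^{\nr}/K)=\Gamma_\kappa$.

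Let $H$ be a reductive $K$--group which splits over $K^{\nr}$, and let $\cB$ be the building of $H_{\ad}$ over $K^{\nr}$. We recall three facts from Bruhat--Tits theory \cite[\S\S 4.6, 5.1]{BT}, \cite{Pr}.

\smallskip

\noindent (B1) The fixed locus $\cB^\Gamma$ is the building over $K$. It is the union of the $H(K)$--translates of the apartment of a maximal $K$--split torus. The facets of $\cB$ which meet $\cB^\Gamma$ fall into finitely many $H(K)$--orbits.

\smallskip

\noindent (B2) Each $y\in\cB^\Gamma$ defines a parahoric model $\cH_y$ of $H$. It is a smooth affine $O$--group scheme with connected fibres, and it depends only on the facet of $y$. The maximal reductive quotient $M_y$ of its special fibre is defined over $\kappa$.

\smallskip

\noindent (B3) Let $\cT$ be an $O$--torus and let $i:\cT_K\to H$ be an embedding. The apartment of $i(\cT_K)$ in $\cB$ is $\Gamma$--stable. The group $\Gamma$ acts on it by affine maps through a finite quotient, hence fixes a point $y$. The map $i$ extends to $\cT\to\cH_y$. It identifies $\cT_\kappa$ with a maximal torus of $M_y$, and the roots of $M_y$ form a subset of $\Phi(i)$.

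\subsection{Specialization of embeddings}

We keep the notation $K$, $O$, $\kappa$.

\begin{proposition}\label{prop_spec}
Let $\cH$ be a reductive $O$--group scheme and let $\cT$ be an $O$--torus. If there is an embedding $i:\cT_K\to\cH_K$, then there is an embedding $\cT_\kappa\to\cH_\kappa$ of the same root type.
\end{proposition}

\begin{proof}
Put $H=\cH_K$. Since $O$ is complete, we can choose $O$--tori $\cS\subseteq\cT_0\subseteq\cH$ such that $\cS_\kappa$ is a maximal split torus of $\cH_\kappa$ and $\cT_0$ is a maximal torus of $\cH$. The group $Z_{\cH}(\cS)/\cS$ has anisotropic special fibre. Its scheme of parabolic subgroups is proper and its group of characters is locally constant, so its generic fibre is anisotropic too. Hence $\cS_K$ is a maximal split torus of $H$. Its apartment contains the hyperspecial point $o$ attached to $\cH$.

By (B3), there is $y\in\cB^\Gamma$ with
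$$i\bigl(\cT(O^{\nr})\bigr)\subseteq\cH_y(O^{\nr}).$$
By (B1), after conjugating $i$ by an element of $H(K)$, we may assume that $y$ lies in the apartment of $\cS_K$. Moving $y$ inside its facet, we may further assume that $y=o+\lambda/e$, where $\lambda$ is a cocharacter of $\cS$ and $e\geq1$ is an integer. Let $(u_\alpha)$ be a Chevalley system for $(\cH,\cT_0)$ over $O^{\nr}$. Then $\cH_y(O^{\nr})$ is generated by $\cT_0(O^{\nr})$ and by the elements $u_\alpha(a)$ with $a\in K^{\nr}$ and
$$e\,v(a)+\langle\alpha,\lambda\rangle\geq0 .$$

Put $O_1=O[s]/(s^e-\varpi)$. This is a discrete valuation ring with uniformizer $s$ and residue field $\kappa$. Let $K_1$ be its fraction field and put $O_1^{\nr}=O_1\otimes_OO^{\nr}$. We have
$$\lambda(s)\,u_\alpha(a)\,\lambda(s)^{-1}=u_\alpha\bigl(s^{\langle\alpha,\lambda\rangle}a\bigr),$$
so conjugation by $\lambda(s)$ sends $\cH_y(O^{\nr})$ into $\cH(O_1^{\nr})$. Therefore the embedding
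$$j=\Int(\lambda(s))\circ i:\ \cT_{K_1}\to\cH_{K_1}$$
sends $\cT(O^{\nr})$ into $\cH(O_1^{\nr})$.

We claim that $j$ is defined over $O_1$. Let $f\in O[\cH]$ with $j^*f\neq0$. Write $j^*f=s^{-m}g$, where $g\in O_1[\cT]$ is non-zero modulo $s$. If $m>0$, the reduction of $g$ vanishes on the image of $\cT(O^{\nr})$. This image is $\cT(\kappa_s)$, which is dense in $\cT_\kappa$, a contradiction. So $m\leq 0$, which proves the claim.

The kernel of the homomorphism $\cT_{O_1}\to\cH_{O_1}$ is of multiplicative type \cite[IX.6.8]{SGA3}. It is generically trivial, hence trivial. The special fibre of $j$ is then an embedding $\cT_\kappa\to\cH_\kappa$. By \S\ref{sub_type}, it has the root type of $j$, which is that of $i$.
\end{proof}

\begin{corollary}\label{cor_spec}
Let $H$ be a reductive $k$--group, $Z$ a smooth integral $k$--variety, and $\cT$ a torus over $Z$. Assume that there is an embedding $\cT_{k(Z)}\to H_{k(Z)}$. Then for every field extension $F/k$ and every $z\in Z(F)$, there is an embedding $\cT_z\to H_F$ of the same root type.
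\end{corollary}

\begin{proof}
The completed local ring of $Z_F$ at $z$ is isomorphic to $F[[t_1,\dots,t_d]]$. Over this ring, $\cT$ is isomorphic to the constant torus $\cT_z$ by an isomorphism which is the identity at the closed point. The field $k(Z)$ is contained in $F((t_1))\cdots((t_d))$, so $\cT_z$ embeds in $H$ over that field. We conclude by applying Proposition \ref{prop_spec} $d$ times.
\end{proof}

\subsection{Good reduction}

A reductive group over a discretely valued field $(K,v)$ has \emph{good reduction} at $v$ if it admits a reductive model over the valuation ring $O_v$ of the completion $K_v$.

\begin{theorem}\label{theo_good}
Let $v$ be a discrete valuation of a field $K$, with Hilbertian residue field $\kappa$. Let $G$ and $H$ be reductive $K$--groups with the same maximal tori, and assume that $|W(G)|=|W(H)|$. If $G$ has good reduction at $v$, then so does $H$.
\end{theorem}

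\begin{proof}
Let $\cG$ be a reductive model of $G$ over $O_v$. We start with an observation.

\smallskip

\noindent $(*)$ \emph{Every maximal torus of $\cG_\kappa$ lifts to an $O_v$--torus whose generic fibre embeds in $H_{K_v}$.}

\smallskip

Indeed, it lifts to a maximal torus $\cT$ of $\cG$, because $\Tor(\cG)$ is smooth. The $G(K_v)$--orbit of $\cT_{K_v}$ is open in $\Tor(G)(K_v)$. Since $\Tor(G)$ is smooth and $K$--rational, this orbit contains a $K$--point $T$. The torus $T$ embeds in $H$, and $T_{K_v}\cong\cT_{K_v}$. This proves $(*)$.

In particular $H$ splits over $K_v^{\nr}$, so that \S\ref{sub_BT} applies to $H_{K_v}$. By (B1) and (B2), the $\kappa$--groups $M_y$, for $y\in\cB^\Gamma$, fall into finitely many isomorphism classes. Let $\kappa_1/\kappa$ be a finite separable extension which splits all of them. By Lemma \ref{lem_hilbert}, there is a maximal torus $\overline T$ of $\cG_\kappa$ on whose characters $\Gamma_{\kappa_1}$ acts through a group of order at least $|W(G)|$.

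By $(*)$ and (B3), $\overline T$ is a maximal torus of some $M_y$. As $M_y$ splits over $\kappa_1$, the group $\Gamma_{\kappa_1}$ acts on the characters of $\overline T$ through $W(M_y)$. Hence
$$|W(M_y)|\geq|W(G)|=|W(H)| .$$
But $W(M_y)$ is a subgroup of $W(H)$, so the two groups are equal. They have the same reflections, and the root system of $H$ is reduced. Thus every root of $H$ is a root of $M_y$, and $\dim M_y=\dim H$. The special fibre of $\cH_y$ is smooth and connected of dimension $\dim H$, so it is equal to $M_y$. This shows that $\cH_y$ is reductive.
\end{proof}

\begin{remark}
The assumption on the Weyl groups holds if $H$ is a form of $G$. It also holds if $K$ is Hilbertian, by Lemma \ref{lem_weyl}. The statement of \cite[Theorem 1.1]{CRR2} concerns absolutely almost simple groups and finitely generated residue fields, finite fields included; it excludes type $B_\ell$ in residue characteristic $2$.
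\end{remark}

\section{Killing the genus}\label{sec_kill}

\subsection{The generic torus}

Recall how the Tits index of $G$ over a field $F$ is read from tori. A vertex of $\Dyn(G)$ is distinguished over $F$ if and only if the following holds: there are a maximal torus $T$ of $G_F$, a cocharacter $\lambda$ of $T$ defined over $F$, and a base of the roots for which $\lambda$ is dominant, such that the simple root labelled by that vertex is not orthogonal to $\lambda$.

\begin{theorem}\label{theo_generic}
Let $G$ and $H$ be reductive $k$--groups. Let $K/k$ be a non-trivial purely transcendental extension whose transcendence degree, possibly infinite, is at least $N(G)$. Assume that $G_K$ and $H_K$ have the same maximal tori.

\smallskip

\noindent (1) The groups $G_F$ and $H_F$ have the same maximal tori for every field extension $F/k$.

\smallskip

\noindent (2) There is a $\Gamma_k$--equivariant bijection $\iota:\Dyn(G)\to\Dyn(H)$ which, for every field extension $F/k$, maps the set of distinguished vertices of $G_F$ onto that of $H_F$.
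\end{theorem}

\begin{proof}
By Lemma \ref{lem_weyl}, we have $N(G)=N(H)$ and $|W(G)|=|W(H)|$. So the hypotheses are symmetric in $G$ and $H$.

\smallskip

\noindent (1) Since $\Tor(G)$ is rational of dimension $N(G)$, we may view $K$ as a purely transcendental extension of its function field. The universal torus then gives a maximal torus of $G_K$, which by assumption embeds in $H_K$. Such an embedding involves only finitely many indeterminates. Hence there is an integer $m\geq 0$ with the following property. If $Z=\Tor(G)\times\AAA^m$ and if $\cT$ is the pull-back to $Z$ of the universal torus, then there is an embedding
$$i:\cT_{k(Z)}\to H_{k(Z)} .$$
Every maximal torus of $G_F$ is of the form $\cT_z$ with $z\in Z(F)$. It embeds in $H_F$ by Corollary \ref{cor_spec}. The converse follows by symmetry.

\smallskip

\noindent (2) Put $T=\cT_{k(Z)}$. The lattice $\widehat T$ contains two root systems, the system $\Phi_G$ of $G$ and the system $\Phi_H=\Phi(i)$. The cover used in Lemma \ref{lem_hilbert} is geometrically connected, so the absolute Galois group of $k_s(Z)$ acts on $\widehat T$ with image $W(\Phi_G)$. Since $H$ splits over $k_s$, this image is contained in $W(\Phi_H)$. Comparing orders gives $W(\Phi_G)=W(\Phi_H)$.

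A root spans the $(-1)$--eigenspace of its reflection. So each root of $\Phi_H$ is a positive multiple of a unique root of $\Phi_G$, and conversely. The two systems therefore have the same chambers and the same walls. The walls of one chamber define a bijection $\iota:\Dyn(G)\to\Dyn(H)$. It does not depend on the chamber, because the common Weyl group permutes the chambers transitively and respects both labellings. It commutes with $\Gamma_{k(Z)}$, hence with its quotient $\Gamma_k$.

Let $\delta$ be a distinguished vertex of $G_F$. Choose $z\in Z(F)$ and a cocharacter $\lambda$ of $\cT_z$ which exhibit this. By Corollary \ref{cor_spec}, there is an embedding $\cT_z\to H_F$ with the root type of $i$. Its roots are positive multiples of the roots of $(G_F,\cT_z)$, and its labels are their images under $\iota$. So $\lambda$ shows that $\iota(\delta)$ is distinguished for $H_F$. By symmetry, $H_F$ has no more distinguished vertices than $G_F$. This proves (2).
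\end{proof}

\subsection{Groups over the affine line}

We use the theorem of Raghunathan and Ramanathan \cite{RR}. If $J$ is a reductive group over a field $F$, then a $J$--torsor over $\AAA^1_F$ which becomes trivial over $\AAA^1_{F_s}$ is the pull-back of a $J$--torsor over $F$.

\begin{proposition}\label{prop_line}
Let $G$ be a reductive group over a field $F$. Let $H$ be a reductive $F(x)$--group with the same maximal tori as $G_{F(x)}$.

\smallskip

\noindent (1) The quasi-split inner form of $H$ is defined over $F$.

\smallskip

\noindent (2) If $F$ is Hilbertian, then $H\cong H_{0,F(x)}$ for a reductive $F$--group $H_0$ with the same maximal tori as $G$.
\end{proposition}

\begin{proof}
(1) The group $H$ contains a maximal torus which comes from $F$, so it splits over $F_s(x)$. The Galois action on its based root datum therefore factors through $\Gamma_F$. This action defines a quasi-split $F$--group $H^q$, and $H$ is an inner form of $H^q_{F(x)}$.

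\smallskip

\noindent (2) Put $J=H^q_{\ad}$. Let $E$ be the $J$--torsor over $F(x)$ of those isomorphisms $H^q\to H$ which induce the given identification of based root data. It is trivial over $F_s(x)$, where both groups are split.

Let $v$ be the valuation attached to a closed point of $\AAA^1_F$. Its residue field is Hilbertian. By Lemma \ref{lem_weyl} and Theorem \ref{theo_good}, $H$ has a reductive model $\cH$ over $O_v$. Since $O_v$ is normal, the identification of the based root data of $H^q$ and $\cH$ extends to $O_v$. The isomorphisms $H^q_{O_v}\to\cH$ which induce it form a $J$--torsor over $O_v$ extending $E$.

We spread out $E$ over an open subset of the line, and patch in these torsors at the finitely many remaining points \cite[Lemma 4.1.3]{Ha}. This gives a $J$--torsor over $\AAA^1_F$ with generic fibre $E$. Over $\AAA^1_{F_s}$, the group $J$ is split and the torsor is generically trivial. The torsor then reduces to a Borel subgroup, by the valuative criterion of properness, and so it is trivial over $\AAA^1_{F_s}$. By the theorem of Raghunathan and Ramanathan, $E$ comes from $F$. Thus $H\cong H_{0,F(x)}$ for some $F$--group $H_0$.

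Finally, Corollary \ref{cor_spec}, applied to constant tori over $\AAA^1_F$, shows that $G$ and $H_0$ have the same maximal tori.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{theo_main}
Let $G$ be a reductive group over an arbitrary field $k$. Let $n>N(G)$ and put $K=k(x_1,\dots,x_n)$. For a reductive $K$--group $H$, the following are equivalent:

\smallskip

(i) $H$ and $G_K$ have the same maximal tori;

\smallskip

(ii) $H\cong H_{0,K}$, where $H_0$ is a reductive $k$--group such that $H_{0,F}$ and $G_F$ have the same maximal tori for every field extension $F/k$.

\smallskip

\noindent In that case, $G$ and $H_0$ have the same Tits index over every extension of $k$, in the sense of Theorem \ref{theo_generic}.(2).
\end{theorem}

\begin{proof}
The implication $(ii)\Longrightarrow(i)$ is clear, so we assume (i). By Theorem \ref{theo_generic}, it is enough to show that $H$ comes from $k$. If $G$ is a torus, then so is $H$ by Lemma \ref{lem_weyl}, and $H\cong G_K$. We may therefore assume that $N(G)\geq2$, so that $n\geq 3$.

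We apply Proposition \ref{prop_line}.(2) successively to the Hilbertian fields $F=k(x_1,\dots,x_j)$, for $j=n-1,\dots,1$. We obtain $H\cong H_{1,K}$, where $H_1$ is a $k(x_1)$--group with the same maximal tori as $G_{k(x_1)}$.

\smallskip

\noindent{\it The field $k$ is infinite.} Exchanging $x_1$ and $x_2$, we also have $H\cong H_{2,K}$ for a $k(x_2)$--group $H_2$. Spread out $H_1$ and $H_2$ to reductive group schemes over open subsets of the line. The isomorphism $H_{1,K}\cong H_{2,K}$ then extends to a non-empty open subset $U$ of $\AAA^n_k$. Choose $a_2,\dots,a_n\in k$ such that the line $x_2=a_2,\dots,x_n=a_n$ meets $U$. Restricting the isomorphism to the generic point of this line gives $H_1\cong H_2(a_2)\times_kk(x_1)$, where $H_2(a_2)$ is the fibre of $H_2$ at $a_2$.

\smallskip

\noindent{\it The field $k$ is finite.} Then $G$ is quasi-split. Since $n-1\geq N(G)$, Theorem \ref{theo_generic} applies to $G_{k(x_1)}$ and $H_1$ over the base field $k(x_1)$. It shows that all vertices of $\Dyn(H_1)$ are distinguished, so $H_1$ is quasi-split. By Proposition \ref{prop_line}.(1), $H_1$ comes from $k$.
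\end{proof}

\begin{corollary}\label{cor_conj}
Let $G$ be an absolutely almost simple group over any field $k$, and let $K=k(x_1,\dots,x_n)$ with $n>N(G)$. Then $\gen_K(G_K)$ is the image of the motivic genus of $G$. In particular, Conjecture 1.7 of \cite{CRR2} holds.
\end{corollary}

\begin{proof}
It only remains to see that $H_0$ is an inner form of $G$ when $H_{0,K}$ is an inner form of $G_K$. This holds because the inner class of a group is given by the Galois action on its based root datum, and $\Gamma_K\to\Gamma_k$ is onto.
\end{proof}

\subsection{Examples}

\begin{corollary}\label{cor_examples}
Let $G$ be an absolutely almost simple simply connected $k$--group, and let $K=k(x_1,\dots,x_n)$ with $n>N(G)$.

\smallskip

\noindent (a) Let $G=\SL_1(A)$ for a central simple algebra $A$. Then $\gen_K(G_K)$ consists of the groups $\SL_1(B)_K$, where $\deg B=\deg A$ and $[A]$, $[B]$ generate the same subgroup of $\Br(k)$.

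\smallskip

\noindent (b) If $\mathrm{char}(k)\neq2$ and $G$ is of type $B_\ell$, then $\gen_K(G_K)$ has one element.

\smallskip

\noindent (c) If $\mathrm{char}(k)\neq2,3$ and $G$ is the automorphism group of a reduced Albert algebra, then $\gen_K(G_K)$ has one element.
\end{corollary}

\begin{proof}
Let $H_0$ belong to the motivic genus of $G$. The groups $G$ and $H_0$ have the same split rank over every extension of $k$.

\smallskip

\noindent (a) We have $H_0=\SL_1(B)$, and the algebras $A$ and $B$ have the same splitting fields. By Amitsur's theorem \cite[5.4.1]{GS}, their classes generate the same subgroup. Conversely, such algebras have the same maximal \'etale subalgebras over every field. Indeed, an \'etale algebra of degree $\deg A$ embeds in $A$ if and only if each of its factors splits $A$.

\smallskip

\noindent (b) Write $G=\Spin(q)$ and $H_0=\Spin(q')$. The forms $q$ and $q'$ have the same odd dimension, and the same Witt index over every extension of $k$. By a theorem of Izhboldin \cite[Theorem 2.5]{Iz}, two such forms are similar.

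\smallskip

\noindent (c) The group $G$ splits over an extension of degree at most $2$, hence so does $H_0$. So the Albert algebra of $H_0$ has trivial invariant $g_3$ and is reduced. Reduced Albert algebras are classified by their invariants $f_3$ and $f_5$, which are symbols modulo $2$. The automorphism group is split if and only if $f_3=0$, and isotropic if and only if $f_5=0$ \cite[\S 9]{Se}. Two symbols of the same degree with the same splitting fields are equal, so $H_0\cong G$.
\end{proof}

Over the following fields, no group needs to be assumed constant.

\begin{corollary}\label{cor_infinite}
Let $K$ be a finite extension of a purely transcendental extension $k_0(x_i)_{i\in I}$ with $I$ infinite. Two reductive $K$--groups with the same maximal tori have the same maximal tori, and the same Tits index, over every extension of $K$. If $\mathrm{char}(K)\neq2$, every simply connected $K$--group of type $B_\ell$ has trivial genus.
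\end{corollary}

\begin{proof}
For a large enough finite subset $I_0$ of $I$, there is a finite extension $k$ of $k_0(x_i)_{i\in I_0}$ such that $K=k(x_i)_{i\in I\setminus I_0}$ and both groups are defined over $k$. We apply Theorem \ref{theo_generic}. The last assertion follows as in Corollary \ref{cor_examples}.(b).
\end{proof}

\section{Groups of type $G_2$}\label{sec_G2}

In this section all fields, including residue fields, have characteristic zero. We write $H^d(F)=H^d(F,\ZZ/2\ZZ)$, and we identify $H^2(F)$ with the $2$--torsion of $\Br(F)$.

\subsection{Matched symbols}

Two symbols $\alpha,\beta\in H^d(F)$ are said to be \emph{matched} if, for every $a\in F^\times$,
$$\alpha_{F(\sqrt a)}=0\quad\Longleftrightarrow\quad\beta_{F(\sqrt a)}=0 .$$
We allow $a$ to be a square, so that $\alpha=0$ if and only if $\beta=0$. Matched symbols of degree $1$ are equal. If $d\geq2$, then $\alpha$ vanishes over $F(\sqrt a)$ if and only if the pure part of its Pfister form represents $-a$. For this and for the other facts on Pfister forms used below, see \cite[Chapter X]{La}. We only need $d\leq3$.

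\begin{lemma}\label{lem_residue}
Let $\alpha,\beta\in H^d(F)$ be matched symbols, with $d\geq2$. Let $v$ be a discrete valuation of $F$ with residue field $\kappa$.

\smallskip

\noindent (1) The residues $\partial_v\alpha$ and $\partial_v\beta$ are matched symbols in $H^{d-1}(\kappa)$.

\smallskip

\noindent (2) If these residues vanish, the specializations of $\alpha$ and $\beta$ are matched symbols in $H^d(\kappa)$.
\end{lemma}

\begin{proof}
We first check that $\alpha$ and $\beta$ remain matched over $F_v$. Suppose that $\alpha$ vanishes over $F_v(\sqrt a)$, with $a\in F_v^\times$. Then its pure form represents $-a$ over $F_v$. By density, it represents over $F$ an element $-a'$ with $a'\in aF_v^{\times2}$. So $\alpha$ vanishes over $F(\sqrt{a'})$, hence so does $\beta$, and $\beta$ vanishes over $F_v(\sqrt a)$. We may thus assume that $F$ is complete.

Every symbol can be written as $(f,u_2,\dots,u_d)$, where the $u_i$ are units and $v(f)\in\{0,1\}$. Suppose that $\alpha$ is ramified and write it in this way. Then $v(f)=1$, and $\alpha$ vanishes over the totally ramified extension $F(\sqrt f)$. So does $\beta$, which is non-zero. A non-zero unramified class survives in a totally ramified extension, so $\beta$ is ramified. Hence the two symbols are both ramified or both unramified.

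Let $u$ be a unit, with reduction $\bar u$. A ramified symbol vanishes over $F(\sqrt u)$ if and only if its residue vanishes over $\kappa(\sqrt{\bar u})$. An unramified symbol vanishes over $F(\sqrt u)$ if and only if its specialization vanishes over $\kappa(\sqrt{\bar u})$. Both assertions follow.
\end{proof}

The next lemma is the use of Pfister forms made in \cite[Theorem 1.6]{CRR2}.

\begin{lemma}\label{lem_neighbor}
Let $\alpha,\beta\in H^d(F)$ be symbols, with $d\geq2$. If they are matched over $F(u_1,\dots,u_r)$ for some $r\geq2^{d-1}-1$, then $\alpha=\beta$.
\end{lemma}

\begin{proof}
We may assume that both symbols are non-zero. Let $\varphi$ be a neighbor of dimension $2^{d-1}+1$ of the Pfister form of $\alpha$, and let $F(\varphi)$ be the function field of its projective quadric. A purely transcendental extension of $F(\varphi)$ is a quadratic extension of $F(u_1,\dots,u_r)$. It kills $\alpha$, hence $\beta$. So $\beta$ vanishes over $F(\varphi)$. By the subform theorem, $\varphi$ is a neighbor of the Pfister form of $\beta$ as well. Thus $\alpha=\beta$.
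\end{proof}

\subsection{Ramification of matched symbols}

Let $R$ be a regular local ring of dimension $c\geq 1$ with residue field $\kappa$. The order of vanishing along the maximal ideal is a discrete valuation of the fraction field, with residue field $\kappa(u_1,\dots,u_{c-1})$. We call it the \emph{order valuation} of $R$. It supplies the indeterminates required by Lemma \ref{lem_neighbor}.

\begin{proposition}\label{prop_unram}
Let $Z$ be a smooth integral $k$--variety of dimension at least $5$. Let $\alpha,\beta\in H^3(k(Z))$ be matched symbols. Then $\alpha+\beta$ is unramified along every prime divisor of $Z$.
\end{proposition}

\begin{proof}
Let $D$ be a prime divisor. By Lemma \ref{lem_residue}, we may assume that both symbols are ramified along $D$. Write
$$\alpha=(f,a,b),\qquad\beta=(f',a',b'),$$
where $f$ and $f'$ vanish to order $1$ along $D$, and $a,b,a',b'$ are units at its generic point. We must show that the class
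$$\rho=(a,b)+(a',b')\in H^2(k(D))$$
is zero.

\smallskip

\noindent{\it The class $\rho$ is unramified.} By Lemma \ref{lem_residue}, the symbols $(a,b)$ and $(a',b')$ are matched over $k(D)$. By the same lemma, their residues at any discrete valuation of $k(D)$ trivial on $k$ are matched symbols of degree $1$. These residues are therefore equal.

\smallskip

\noindent{\it The class $\rho$ vanishes on divisors.} Let $D^0$ be the set of smooth points of $D$ which lie on no other component of the divisors of $f,a,b,f',a',b'$. Let $V$ be a prime divisor of $D$ which meets $D^0$. The local ring of $Z$ at the generic point of $V$ is regular of dimension $2$. In this ring $a,b,a',b'$ are units, and each of $f$, $f'$ is a local equation of the regular divisor $D$. Its order valuation $w$ thus satisfies $w(f)=w(f')=1$, and has residue field $k(V)(u)$.

The residues $\partial_w\alpha$ and $\partial_w\beta$ are the images in $H^2(k(V)(u))$ of the symbols $(a,b)|_V$ and $(a',b')|_V$ of $H^2(k(V))$. They are matched by Lemma \ref{lem_residue}. By Lemma \ref{lem_neighbor} with $d=2$, we get $\rho|_V=0$ in $H^2(k(V))$.

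\smallskip

\noindent{\it A Lefschetz argument.} Let $X$ be a smooth projective variety birational to $D$. We view it as a geometrically connected variety over the algebraic closure $k'$ of $k$ in $k(D)$. We have $\dim X\geq4$. Since $\rho$ is unramified, it belongs to $\Br(X)$. Let $V$ be a smooth hyperplane section of $X$ which meets an open subset identified with an open subset of $D^0$. It is geometrically connected. By the previous step, $\rho$ vanishes in $\Br(k(V))$, hence in $\Br(V)$.

Over an algebraic closure of $k'$, restriction from $X$ to $V$ is bijective on $H^i(-,\mu_2)$ for $i\leq2$, by the weak Lefschetz theorem. It is bijective on Picard groups, by the Grothendieck--Lefschetz theorem \cite[IV.3.3]{Hart}. By the Hochschild--Serre spectral sequence, it follows over $k'$ that
$$H^2(X,\mu_2)\to H^2(V,\mu_2)\ \text{ is injective,}\qquad\Pic(X)\to\Pic(V)\ \text{ is bijective.}$$
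Lift $\rho$ to a class $c\in H^2(X,\mu_2)$ by the Kummer sequence. Then $c|_V$ is the class of a line bundle, which extends to a line bundle $L$ on $X$. The difference between $c$ and the class of $L$ restricts to zero on $V$, so it is zero. Thus $\rho=0$.
\end{proof}

\subsection{Triviality of the genus}

\begin{theorem}\label{theo_G2}
Let $k$ be a field of characteristic zero. Let $K_0/k$ be a finitely generated extension of positive transcendence degree, and put $K=K_0(x_1,\dots,x_4)$. Then two $K$--groups of type $G_2$ with the same maximal tori are isomorphic. This applies in particular to $K=k(x_1,\dots,x_5)$.
\end{theorem}

\begin{proof}
A $K$--group of type $G_2$ is the automorphism group of an octonion algebra. It is determined by the symbol in $H^3(K)$ attached to the norm form, and it splits exactly when this symbol vanishes \cite[\S 8]{Se}. Let $G$ and $H$ be the two groups, and let $\alpha$ and $\beta$ be their symbols.

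If $G$ splits over $K(\sqrt a)$, then it contains a maximal torus split by $K(\sqrt a)$ \cite[Proposition 4.3.1]{BGL1}. Such a torus embeds in $H$, so $H$ splits over $K(\sqrt a)$. By symmetry, $\alpha$ and $\beta$ are matched.

Write $K_0=k(Y)$ with $Y$ smooth and integral. By Proposition \ref{prop_unram}, applied to $Z=Y\times\AAA^4$, the class $\alpha+\beta$ is unramified along every prime divisor of $\AAA^4_{K_0}$. It therefore comes from a class $\gamma\in H^3(K_0)$, by the homotopy invariance of unramified cohomology \cite[\S 4.1]{CT}.

Write $\alpha$ and $\beta$ as symbols, and choose a point $P\in\AAA^4(K_0)$ at which their six entries are units. The order valuation at $P$ is trivial on $K_0$ and has residue field $K_0(u_1,u_2,u_3)$. The specializations of $\alpha$ and $\beta$ are the images in that field of the symbols $\alpha(P),\beta(P)\in H^3(K_0)$. They are matched by Lemma \ref{lem_residue}.(2), so $\alpha(P)=\beta(P)$ by Lemma \ref{lem_neighbor}. Hence $\gamma=\alpha(P)+\beta(P)=0$. We conclude that $\alpha=\beta$ and $G\cong H$.
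\end{proof}

\begin{remark}\label{rem_open}
The proof uses only the tori split by quadratic extensions. So an octonion division algebra over $K$ is determined by its quadratic subfields.

Now let $Z$ be any smooth integral variety of dimension at least $5$, and consider two groups of type $G_2$ over $k(Z)$ with the same maximal tori. By Proposition \ref{prop_unram}, their symbols differ by a class which is unramified on $Z$. The last step of the proof above shows that this class vanishes at the generic point of every subvariety of codimension at least $4$ which meets a suitable dense open set. To conclude for an arbitrary $Z$ along these lines, one would need a Lefschetz theorem for unramified cohomology of degree $3$. We do not know such a theorem.
\end{remark}

\begin{thebibliography}{CRR2}

\bibitem[BGL1]{BGL1} C. Beli, P. Gille, T.-Y. Lee, {\it On maximal tori of algebraic groups of type $G_2$}, Pacific J. Math. {\bf 279} (2015), 101--134.

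\bibitem[BGL2]{BGL2} C. Beli, P. Gille, T.-Y. Lee, {\it Examples of algebraic groups of type $G_2$ having the same maximal tori}, Proc. Steklov Inst. Math. {\bf 292} (2016), 10--19.

\bibitem[BT]{BT} F. Bruhat, J. Tits, {\it Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES {\bf 60} (1984), 5--184.

\bibitem[CRR1]{CRR1} V. I. Chernousov, A. S. Rapinchuk, I. A. Rapinchuk, {\it Spinor groups with good reduction}, Compos. Math. {\bf 155} (2019), 484--527.

\bibitem[CRR2]{CRR2} V. I. Chernousov, A. S. Rapinchuk, I. A. Rapinchuk, {\it Simple algebraic groups with the same maximal tori, weakly commensurable Zariski-dense subgroups, and good reduction}, arXiv:2112.04315.

\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene, {\it Birational invariants, purity and the Gersten conjecture}, Proc. Sympos. Pure Math. {\bf 58}, Part 1 (1995), 1--64.

\bibitem[Fl]{Fl} M. Florence, {\it Points rationnels sur les espaces homog\`enes et leurs compactifications}, Transform. Groups {\bf 11} (2006), 161--176.

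\bibitem[FJ]{FJ} M. Fried, M. Jarden, {\it Field arithmetic}, third edition, Springer, 2008.

\bibitem[GS]{GS} P. Gille, T. Szamuely, {\it Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[Ha]{Ha} G. Harder, {\it Halbeinfache Gruppenschemata \"uber Dedekindringen}, Invent. Math. {\bf 4} (1967), 165--191.

\bibitem[Hart]{Hart} R. Hartshorne, {\it Ample subvarieties of algebraic varieties}, Lecture Notes in Math. {\bf 156}, Springer, 1970.

\bibitem[Iz]{Iz} O. T. Izhboldin, {\it Motivic equivalence of quadratic forms}, Doc. Math. {\bf 3} (1998), 341--351.

\bibitem[La]{La} T. Y. Lam, {\it Introduction to quadratic forms over fields}, Amer. Math. Soc., 2005.

\bibitem[Pr]{Pr} G. Prasad, {\it A new approach to unramified descent in Bruhat--Tits theory}, Amer. J. Math. {\bf 142} (2020), 215--253.

\bibitem[PR]{PR} G. Prasad, A. S. Rapinchuk, {\it Weakly commensurable arithmetic groups and isospectral locally symmetric spaces}, Publ. Math. IH\'ES {\bf 109} (2009), 113--184.

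\bibitem[RR]{RR} M. S. Raghunathan, A. Ramanathan, {\it Principal bundles on the affine line}, Proc. Indian Acad. Sci. Math. Sci. {\bf 93} (1984), 137--145.

\bibitem[Ra]{Ra} I. A. Rapinchuk, {\it Simple algebraic groups with good reduction, the genus problem, and unramified cohomology}, arXiv:2611.11631.

\bibitem[Se]{Se} J.-P. Serre, {\it Cohomologie galoisienne: progr\`es et probl\`emes}, Ast\'erisque {\bf 227} (1995), 229--257.

\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck, {\it Sch\'emas en groupes}, Lecture Notes in Math. {\bf 151--153}, Springer, 1970.

\bibitem[Ti]{Ti} S. V. Tikhonov, {\it Genus of division algebras over fields with infinite transcendence degree}, arXiv:2409.19321.

\end{thebibliography}

\end{document}
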